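# A Space-time Sum Rule for Pair Creation by Ultrashort Pulses

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study electron-positron creation by a longitudinal electric field with arbitrary dependence on time $t$ and on the coordinate $z$ along the field. We prove that the number of pairs per unit area never exceeds $(e^2/12\pi)\iint E^2\,dt\,dz$, and that this constant is the best possible. The bound follows from a sum rule connecting the fields $E(t,z)$ and $E(z,t)$. For massless fermions and $E\ge0$ the sum rule is an equality at every field strength. Consequently Schwinger's massless constant-field formula is exact for every such pulse that is symmetric in $t$ and $z$, however short and narrow.

## 1. Introduction

In paper [1] Kozlowski and Marciak-Kozlowska proposed that the zeptosecond pulses of the *lasetron* [2] could probe the electron-positron structure of the vacuum. They modelled the vacuum as a conducting medium and compared several characteristic forces with the *Schwinger* force $F_S=m^2c^3/\hbar$. They did not calculate how many pairs a short pulse can create. Here that question is answered for longitudinal fields, starting from the Dirac equation.

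We put $\hbar=c=1$ and write $F=eE$. For a constant field, the vacuum decay exponent per unit volume and time is [3]

$$\frac{F^2}{4\pi^3}\sum_{j\ge1}\frac{e^{-j\pi m^2/|F|}}{j^2},\qquad\text{which equals }\ \frac{F^2}{24\pi}\ \text{ for } m=0. \tag{1}$$

Exact results are also known for special profiles in one variable [4]. For fields depending on one lightlike coordinate, the local use of formula (1) is exact [5]. Fields depending on both $t$ and $z$ have been treated semiclassically [6] and numerically [7], and pulse shapes have been optimized numerically [8].

Papers [9, 10] showed semiclassically that temporal variation enhances pair creation, that spatial variation suppresses it, and that the two cases are related by analytic continuation. Fry [11] bounded the Euclidean determinant for two-variable fields and related it to four dimensions by integrating over the mass. His results reach real time only through a continuation of the field. To our knowledge, no sharp real-time bound or exact sum rule has been given for general $F(t,z)$.

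Throughout, $F(t,z)$ is real, smooth and compactly supported. Let $n_m[F]$ be the mean number of pairs, and $w_m[F]$ minus the logarithm of the vacuum persistence probability, both per unit transverse area. Define the *transposed* field $F^T$ and the number $b$ by

$$F^T(t,z)=F(z,t),\qquad b=\frac1{12\pi}\iint F^2\,dt\,dz. \tag{2}$$

In this paper two results are proved.

**Result A.** For every $F$ and every $m\ge0$,

$$n_m[F]\le w_m[F],\qquad w_m[F]+w_m[F^T]\le b. \tag{3}$$

For each $m$, the supremum of $n_m[F]/b$ over nonzero $F$ equals 1.

**Result B.** Suppose that (i) $F\ge0$, or (ii) $\iint|F|\,dt\,dz<\pi$. Then

$$w_0[F]+w_0[F^T]=b. \tag{4}$$

For small $m>0$, the sum $w_m[F]+w_m[F^T]$ falls short of $b$ by $O(m^2\ln^2m)$.

The proofs use light-front evolution [12], the trace-formula method of inverse scattering [13], and a commutator device familiar from external-field theory [14]. The new steps are to use the squared mass as the spectral parameter of this evolution, to identify its negative values with $F^T$, and to control the zeros of the vacuum amplitude when $F\ge0$.

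## 2. The light-front evolution and the transposed field

At fixed transverse momentum $p_\perp$, the Dirac equation splits into two copies of

$$i\partial_t\psi=\big[\sigma_3(-i\partial_z-A)+\phi+\sqrt\lambda\,\sigma_1\big]\psi, \tag{5}$$

where $\lambda=m^2+p_\perp^2$ and $F=-\partial_z\phi-\partial_tA$. Before and after the pulse the potential is a pure gauge. Removing it defines a unitary scattering operator $S$ on free solutions.

Let $B$ be the block of $S$ leading from negative to positive energies. By the standard external-field formulae [15], the pair number is $N$ and the vacuum persistence probability is $e^{-W}$, where

$$N=\|B\|_2^2,\qquad W=-\ln\det(1-B^*B)=\sum_{j\ge1}\frac1j\operatorname{tr}(B^*B)^j\ \ge N. \tag{6}$$

Here $\|\cdot\|_2$ is the Hilbert–Schmidt norm, and $W=\infty$ is allowed. Summing over spin and $p_\perp$ gives

$$n_m=\frac1{2\pi}\int_{m^2}^\infty N\,d\lambda,\qquad w_m=\frac1{2\pi}\int_{m^2}^\infty W\,d\lambda. \tag{7}$$

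Put $u=(t-z)/2$ and $v=(t+z)/2$, so that $dt\,dz=2\,du\,dv$. Let $F$ be supported inside $(u_0,u_1)\times(v_0,v_1)$. Choose the gauge

$$\phi=A=\frac a2,\qquad a(u,v)=-2\int_{-\infty}^vF(u,v')\,dv'. \tag{8}$$

The function $a$ is bounded and vanishes for $u$ near or beyond $u_0$ and $u_1$. With $k=i\partial_v$, equation (5) becomes

$$k\psi_R=\sqrt\lambda\,\psi_L,\qquad i\partial_u\psi_L=a\psi_L+\sqrt\lambda\,\psi_R .$$

Let $P_\pm$ be the projections on $\pm k>0$ in $L^2(dv)$. For any operator $X$ we write $X_{+-}=P_+XP_-$, and so on. For real $\lambda$ of either sign, the Dyson series in $a$ defines the unitary propagator $U(u,u')$ of

$$if'=hf,\qquad h=\frac\lambda k+a(u,\cdot), \tag{9}$$

where the prime denotes $d/du$. We abbreviate $U=U(u_1,u_0)$.

**For $\lambda>0$, $B$ may be replaced by $U_{+-}$ in (6).** This is shown in three steps.

*Free solutions.* A free mode with momentum $p$ and energy $\omega=\pm\sqrt{p^2+\lambda}$ has $k=\omega-p$. This maps the two mass shells bijectively onto $\pm k>0$. The squared $L$-component of its unit spinor is $k/2\omega=\frac12|dk/dp|$. Hence $\psi\mapsto\sqrt2\,\psi_L(u,\cdot)$ is unitary on free solutions, and it takes the energy projections to $P_\pm$.

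*In and out regions.* The potential vanishes on $\{u<u_0\}\cup\{v<v_0\}$. This set contains all early times and the causal past of each of its points, so $\psi=\psi^{\rm in}$ there. On $\{u>u_1\}\cup\{v>v_1\}$ the potential equals $a(u,\infty)$. It is removed by the gauge factor $\exp\big(i\int_u^\infty a(u',\infty)\,du'\big)$, which equals 1 for $u\ge u_1$. Thus $\psi=\psi^{\rm out}$ for $u\ge u_1$.

*Evolution between them.* Take $\psi$ with smooth compactly supported Cauchy data; such solutions are dense. The conservation law $\partial_u|\psi_L|^2+\partial_v|\psi_R|^2=0$ bounds $f=\psi_L(u,\cdot)$ in $L^2(dv)$, uniformly in $u$. Moreover $k(i\partial_u-a)f=\lambda f$. Test this equation against $k^{-1}g$, where the Fourier transform of $g$ is smooth and compactly supported away from $0$. Such $g$ are dense and invariant under $e^{-i\lambda u/k}$, so $f$ satisfies the Duhamel form of (9). Therefore $S$ is unitarily equivalent to $U$, up to free factors commuting with $P_\pm$.

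From now on $B=U_{+-}$, and (6) defines $N(\lambda)$ and $W(\lambda)$ for all real $\lambda$.

Negative $\lambda$ also has a physical meaning. The exchange $t\leftrightarrow z$ is the reflection $u\to-u$, so $F^T$ has the potential $a(-u,v)$. Complex conjugation $\mathcal C$ reverses $k$ and exchanges $P_\pm$. If $f$ solves (9), then $\mathcal Cf(-u)$ solves (9) for $F^T$ with parameter $-\lambda$. The corresponding propagator is $\mathcal CU^*\mathcal C$. Its block $\mathcal CB^*\mathcal C$ has the same singular values as $B$. Hence

$$w_m[F]+w_m[F^T]=\frac1{2\pi}\int_{|\lambda|>m^2}W(\lambda)\,d\lambda. \tag{10}$$

## 3. The trace formula and the sharp bound

Write $\hat F(u,\ell)=\int Fe^{i\ell v}dv$. In the $k$-representation, the kernel of $a_{+-}$ has modulus

$$|a(k,q)|=\frac{|\hat F(u,\ell)|}{\pi\ell},\qquad k>0>q,\quad \ell=k-q. \tag{11}$$

Put $\Delta=1/k-1/q$. With $k=x\ell$ we have $dk\,dq=\ell\,d\ell\,dx$ and $\Delta^{-1}=\ell x(1-x)$. Plancherel's theorem then gives

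$$\int du\iint_{k>0>q}\frac{|a(k,q)|^2}{\Delta}\,dk\,dq=\frac1{6\pi^2}\int du\int_0^\infty|\hat F|^2d\ell=b. \tag{12}$$

**The cutoff.** Let $\Pi$ be the projection on $1/\Lambda\le|k|\le\Lambda$. Replace $a$ in (9) by $a_\Lambda=\Pi a\Pi$, and mark the resulting quantities by $\Lambda$. By the Dyson series, $U_\Lambda(u,u')$ and its adjoint converge strongly as $\Lambda\to\infty$. We claim that, for real $\lambda\ne0$,

$$\|B_\Lambda-B\|_2\to0,\qquad N_\Lambda(\lambda)\le C\ln(1+\lambda^{-2}), \tag{13}$$

where $C$ depends only on $F$.

To prove this, let $Y(u)$ have the kernel of $[P_+,a]$ divided by $\lambda(1/k-1/q)+i$. Since $\Delta\ge4/\ell$,

$$\|Y\|_2^2\le\frac2{\pi^2}\int_0^\infty\frac{\ell\,|\hat F(u,\ell)|^2}{\ell^2+16\lambda^2}\,d\ell\le C\ln(1+\lambda^{-2}).$$

The same estimate holds for $Y'$. The operator $Y_\Lambda=\Pi Y\Pi$ satisfies

$$[P_+,a_\Lambda]=[h_\Lambda,Y_\Lambda]-[a_\Lambda,Y_\Lambda]+iY_\Lambda .$$

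Insert this in the identity

$$[P_+,U_\Lambda]=-i\int U_\Lambda(u_1,u)\,[P_+,a_\Lambda]\,U_\Lambda(u,u_0)\,du$$

and integrate the first term by parts. Since $Y$ vanishes at both ends,

$$[P_+,U_\Lambda]=\int U_\Lambda(u_1,u)\big(Y_\Lambda'+Y_\Lambda+i[a_\Lambda,Y_\Lambda]\big)U_\Lambda(u,u_0)\,du .$$

This gives the bound in (13). The operators $Y_\Lambda$ and $Y'_\Lambda$ converge in Hilbert–Schmidt norm. The other factors are uniformly bounded and converge strongly together with their adjoints. This gives the convergence in (13).

**The vacuum amplitude.** Fix $\Lambda$, work on the range of $\Pi$, and drop the index on operators. Now $k$ and $1/k$ are bounded and $a_{+-}$ is Hilbert–Schmidt, so $\lambda$ may be complex. The blocks $G(u)=U(u,u_0)_{--}$ and $B(u)=U(u,u_0)_{+-}$ obey

$$iG'=h_{--}G+a_{-+}B,\qquad iB'=h_{++}B+a_{+-}G,$$

with $G(u_0)=1$ and $B(u_0)=0$. In particular $B(u)$ is Hilbert–Schmidt.

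Let $V$ solve $iV'=h_{--}V$ with $V(u_0)=1$. Then $(V^{-1}G)'=-iV^{-1}a_{-+}B$ is trace class. Hence the Fredholm determinant

$$D(\lambda)=\det\big(V(u_1)^{-1}G(u_1)\big)$$

is an entire function. For real $\lambda$, $V$ is unitary and $G^*G=1-B^*B$, so $|D|^2=e^{-W_\Lambda}$.

As long as $G$ is invertible, $R=BG^{-1}$ solves the Riccati equation

$$iR'=h_{++}R-Rh_{--}+a_{+-}-Ra_{-+}R,\qquad R(u_0)=0. \tag{14}$$

Conversely, suppose that (14) has a solution on $[u_0,u_1]$. Then $iG'=(h_{--}+a_{-+}R)G$, so $G$ is invertible, and

$$\ln D=-i\int\operatorname{tr}(a_{-+}R)\,du. \tag{15}$$

The linear part of (14) is $(\lambda K+L)R$, where $K$ multiplies kernels by $\Delta$ and $LR=a_{++}R-Ra_{--}$. Both operators are bounded and self-adjoint on the Hilbert–Schmidt class, and $K\ge2/\Lambda$. For $\operatorname{Im}\lambda\le0$ the linear part therefore generates contractions. Put

$$X=K^{-1}a_{+-},\qquad Z=K^{-1}(LX-iX'),\qquad R_0=-\frac X\lambda+\frac Z{\lambda^2}.$$

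Then $R_0(u_0)=0$, and $R_0$ solves (14) up to an error $O(|\lambda|^{-2})$. Duhamel's formula for $r=R-R_0$ gives

$$\|r(u)\|_2\le C_\Lambda|\lambda|^{-2}+C_\Lambda\int_{u_0}^u\|r\|_2\big(\|r\|_2+|\lambda|^{-1}\big)\,du'.$$

For large $|\lambda|$, a continuity argument shows that $R$ exists on the whole interval and that $r=O(|\lambda|^{-2})$. By (15),

$$\ln D(\lambda)=\frac{ib_\Lambda}{\lambda}+O(|\lambda|^{-2}),\qquad \operatorname{Im}\lambda\le0, \tag{16}$$

where $b_\Lambda=\int\operatorname{tr}(a_{-+}X)\,du$. This is the integral (12) restricted by the cutoff, so $b_\Lambda\uparrow b$.

By (16), $D$ has finitely many zeros in the closed lower half-plane. Let $\lambda_j$ be the nonreal ones, counted with multiplicity, and divide $D$ by $\prod_j(\lambda-\lambda_j)/(\lambda-\bar\lambda_j)$. The modulus on the real axis is unchanged, while $b_\Lambda$ in (16) becomes $b_\Lambda-2\sum_j|\operatorname{Im}\lambda_j|$.

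Integrate the logarithm of the quotient around a large lower half-disc. Real zeros give only integrable logarithmic singularities. The real part of Cauchy's theorem is the trace formula

$$\frac1{2\pi}\int_{\mathbb R}W_\Lambda\,d\lambda+2\sum_j|\operatorname{Im}\lambda_j|=b_\Lambda. \tag{17}$$

By (13), each term of the positive series (6) converges, so $W\le\liminf W_\Lambda$. Fatou's lemma gives $\int_{\mathbb R}W\,d\lambda\le2\pi b$. With (6), (7) and (10), **this proves the inequalities (3).**

**The constant.** Replace $F$ by $gF$ and let $g\to0$. Then $B/g$ converges in norm to the first Dyson term. Its kernel has modulus $|\mathcal F(\omega,p)|/2\pi\ell$, where

$$\mathcal F=\iint Fe^{i\omega t-ipz}dt\,dz,\qquad \omega+p=\lambda\Delta,\qquad \omega-p=\ell .$$

Lower semicontinuity of the Hilbert–Schmidt norm, Fatou's lemma and the substitution used in (12) give

$$\liminf_{g\to0}\frac{n_m[gF]}{g^2}\ge\frac1{12\pi}\iint|\mathcal F|^2\,\rho(\omega^2-p^2)\,\frac{d\omega\,dp}{4\pi^2}, \tag{18}$$

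$$\rho(s)=6\int_0^1x(1-x)\,\theta\big(sx(1-x)-m^2\big)\,dx .$$

The right side of (18) is the familiar second-order yield [3], and $\rho(s)\to1$ as $s\to+\infty$.

Take $F=\chi(t,z)\cos\Omega t$ with a fixed envelope $\chi$. As $\Omega\to\infty$, $|\mathcal F|^2$ concentrates near $(\pm\Omega,0)$, and the ratio of the right side of (18) to $b$ tends to 1. **This completes the proof of Result A.** The support of $\chi$ may be arbitrarily small.

## 4. The exact sum rule

To obtain an equality we must exclude the zeros in (17) and show that nothing is lost as $\Lambda\to\infty$. For both purposes it suffices to establish that

$$D(\lambda)\ne0\ \text{ for }\operatorname{Im}\lambda\le0,\qquad \frac1{1-\|B_\Lambda\|^2}\le C\Big(1+\frac1{|\lambda|}\Big)\ \text{ for real }\lambda\neq0, \tag{19}$$

with $C$ independent of $\Lambda$. We continue to work with the cutoff.

**Case (i): $F\ge0$.** Since $\Pi$ commutes with $k$, we have exactly $i[a,k]=-2\Pi F\Pi$. Every solution of (9) therefore obeys

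$$\frac d{du}\langle f,kf\rangle=2\operatorname{Im}\lambda\,\|f\|^2-2\langle f,Ff\rangle\le0\qquad(\operatorname{Im}\lambda\le0). \tag{20}$$

For initial data $f$ in the range of $P_-$, with $G$ and $B$ taken at $u_1$, this says

$$\langle f,|k|f\rangle+\langle Bf,kBf\rangle\le\langle Gf,|k|Gf\rangle. \tag{21}$$

Thus $G$ is injective. Since $V^{-1}G-1$ is trace class, $D\ne0$.

Now let $\lambda\ne0$ be real. Differentiate $U^*kU$ and $U^*hU$ along the evolution, and use $h=\lambda/k$ at both ends. This gives

$$\|[k,U]\|\le C_1=2\int\sup_v|F|\,du,\qquad \|[k^{-1},U]\|\le\frac{C_2}{|\lambda|},\quad C_2=\int\sup_v|\partial_ua|\,du .$$

Let $T$ be $k$ or $k^{-1}$. Let $\xi$ be a unit eigenvector of $B^*B=1-G^*G$ with eigenvalue $\sigma^2>0$, and put $\eta=B\xi/\sigma$. Then $B^*\eta=\sigma\xi$, and so

$$\langle\eta,[T,U]\xi\rangle=\sigma\langle\eta,|T|\eta\rangle+\sigma\langle\xi,|T|\xi\rangle .$$

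It follows that

$$\langle\xi,|T|\xi\rangle\le\|[T,U]\|/\sigma. \tag{22}$$

Replacing $U$ by $U^*$ shows that (22) also holds for unit eigenvectors of $1-GG^*$ with eigenvalue $\sigma^2$.

Take $\sigma=\|B\|$, which we may assume nonzero. It is attained at a unit vector $f$, because $B$ is compact, and $\sigma<1$ because $G$ is injective. The unit vector $y=Gf/\sqrt{1-\sigma^2}$ is an eigenvector of $1-GG^*$ with eigenvalue $\sigma^2$. The Cauchy–Schwarz inequality, (21) and (22) give

$$1\le\langle f,|k|f\rangle\langle f,|k|^{-1}f\rangle\le(1-\sigma^2)\,\langle y,|k|y\rangle\,\langle f,|k|^{-1}f\rangle\le\frac{1-\sigma^2}{\sigma^2}\,\frac{C_1C_2}{|\lambda|}.$$

Hence $(1-\sigma^2)^{-1}\le1+C_1C_2/|\lambda|$, and (19) holds.

**Case (ii): small flux.** Subtracting the constant $\frac12a(u,\infty)$ from $a$ does not change $a_{+-}$. By (8), therefore, $\|a_{+-}\|\le\int|F|\,dv$. Consequently

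$$\vartheta=\int\|a_{+-}\|\,du\le\frac12\iint|F|\,dt\,dz<\frac\pi2 .$$

For $\operatorname{Im}\lambda\le0$, the linear part of (14) acts by left and right multiplication with contractions. Duhamel's formula gives

$$\|R(u)\|\le\int_{u_0}^u\|a_{+-}\|\,(1+\|R\|^2)\,du',$$

and thus $\|R\|\le\tan\vartheta$. So $R$ exists on the whole interval and $D\ne0$. For real $\lambda$ we have $1+R^*R=(GG^*)^{-1}$, which gives $(1-\|B\|^2)^{-1}\le\cos^{-2}\vartheta$. Again (19) holds.

**Removal of the cutoff.** In both cases (17) becomes $\int W_\Lambda\,d\lambda=2\pi b_\Lambda$. For fixed $\lambda\ne0$, (19) keeps $\|B_\Lambda\|$ away from 1. Together with (13), this makes the series (6) converge uniformly in $\Lambda$, and so $W_\Lambda\to W$.

Next apply the inequality $-\ln(1-x)\le x\big(1-\ln(1-x)\big)$ to the eigenvalues of $B_\Lambda^*B_\Lambda$. By (13) and (19),

$$W_\Lambda(\lambda)\le C\ln(1+\lambda^{-2})\,\big[1+\ln(1+|\lambda|^{-1})\big]. \tag{23}$$

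The right side is integrable, so dominated convergence yields

$$\int_{\mathbb R}W(\lambda)\,d\lambda=2\pi b=\frac16\iint F^2\,dt\,dz. \tag{24}$$

By (10), formula (24) is the sum rule (4). For $m>0$ the missing part is $\frac1{2\pi}\int_{-m^2}^{m^2}W\,d\lambda$, which is $O(m^2\ln^2m)$ by (23). **This proves Result B.**

## 5. Possible interpretation of the bound and the sum rule

Let $\tau_S=\hbar/mc^2\approx1.3\cdot10^{-21}$ s, the *Schwinger* time of paper [1]. In ordinary units Result A gives

$$n_m\le\frac1{12\pi(c\tau_S)^2}\iint\Big(\frac F{F_S}\Big)^2\,\frac{dt}{\tau_S}\,\frac{dz}{c\tau_S}. \tag{25}$$

Thus a force of magnitude at most $F$ creates, on average over its support, at most $(F/F_S)^2/12\pi$ pairs per cell of volume $(c\tau_S)^3$ and duration $\tau_S$. No focusing along $z$, chirp, dynamical assistance or interference between pulses can exceed this ceiling. Table 1 evaluates it for electric forces of the magnitudes considered in [1].

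Table 1: Upper limit on the pair yield per cell

| | $F_{\rm Bohr}$ | $F_S$ | $F_{\rm Yukawa}$ |
|---|---|---|---|
| $F/F_S$ | $3.9\cdot10^{-7}$ | $1$ | $1.1\cdot10^{4}$ |
| pairs per cell | $4.0\cdot10^{-15}$ | $2.7\cdot10^{-2}$ | $3.4\cdot10^{6}$ |

Now let the pulse be symmetric, $F(t,z)=F(z,t)$. Examples are $f(t)f(z)$ and $f(t^2+z^2)$. Result A then improves by a factor of two, to $w_m\le b/2$. If also $F\ge0$, Result B gives

$$w_0[F]=\frac1{24\pi}\iint F^2\,dt\,dz. \tag{26}$$

This is the massless formula (1) integrated over the pulse. It holds with no gradient correction at any strength or size, although the field depends on two variables and is localized in both.

For a nonsymmetric $F\ge0$, formula (4) can be written as

$$w_0[F]-\frac b2=-\Big(w_0[F^T]-\frac b2\Big).$$

Whatever a pulse gains over the locally constant value $b/2$, its transpose loses. For massless fermions this turns the semiclassical contrast between temporal and spatial variation [9, 10] into an exact balance.

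## 6. Concluding remarks

The largest pair yield of a longitudinal pulse $E(t,z)$ at given $\iint E^2\,dt\,dz$ has been determined. In Heaviside units the supremum is $(\alpha_{em}/3)\iint E^2\,dt\,dz$ per unit area, for every fermion mass. It is approached by weak, rapidly oscillating pulses. For massless fermions, and for fields that are nonnegative or have small flux, the vacuum decay exponents of a pulse and its transpose add up exactly to this value.

The field was treated as external and uniform in the transverse directions. Backreaction, radiative corrections and transverse field components are not covered, so the results do not describe a full three-dimensional laser focus. Some restriction of this kind is necessary, because in a parallel magnetic field the constant-field yield grows without limit at fixed $E$ [4]. For other fields of large flux, only the inequality (3) has been proved.

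## References

[1] M. Kozlowski, J. Marciak-Kozlowska, *Space-time Engineering with Lasetron Pulses*, arXiv preprint (August 2003).

[2] A. E. Kaplan, P. L. Shkolnikov, Phys. Rev. Lett. **88**, 074801 (2002).

[3] J. Schwinger, Phys. Rev. **82**, 664 (1951).

[4] A. I. Nikishov, Sov. Phys. JETP **30**, 660 (1970); N. B. Narozhnyi, A. I. Nikishov, Sov. J. Nucl. Phys. **11**, 596 (1970).

[5] T. N. Tomaras, N. C. Tsamis, R. P. Woodard, Phys. Rev. D **62**, 125005 (2000); H. M. Fried, R. P. Woodard, arXiv:hep-th/0110180; A. Ilderton, arXiv:1406.1513.

[6] C. Schneider, G. Torgrimsson, R. Schützhold, arXiv:1806.00943; G. Degli Esposti, G. Torgrimsson, arXiv:2212.11578.

[7] F. Hebenstreit, arXiv:1106.5965; *Schwinger Pair Production in Superposed Electric-Field Pulses with Distinct Spatial Widths*, arXiv:2611.02899; *Scattered wave functions for nonperturbative pair production in multidimensional backgrounds, on the light front, beyond plane waves*, arXiv:2612.45277.

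[8] C. Kohlfürst, M. Mitter, G. von Winckel, F. Hebenstreit, R. Alkofer, arXiv:1212.1385; F. Hebenstreit, F. Fillion-Gourdeau, arXiv:1409.7943.

[9] G. V. Dunne, C. Schubert, arXiv:hep-th/0507174.

[10] A. Ilderton, G. Torgrimsson, J. Wårdh, arXiv:1506.09186.

[11] M. P. Fry, arXiv:hep-th/0301097 and arXiv:hep-th/0311145.

[12] J. B. Kogut, D. E. Soper, Phys. Rev. D **1**, 2901 (1970).

[13] V. E. Zakharov, L. D. Faddeev, Funct. Anal. Appl. **5**, 280 (1971); V. E. Zakharov, S. V. Manakov, Sov. Phys. JETP **42**, 842 (1975).

[14] E. Langmann, J. Mickelsson, J. Math. Phys. **37**, 3933 (1996).

[15] S. N. M. Ruijsenaars, J. Math. Phys. **18**, 517 and 720 (1977); B. Thaller, *The Dirac Equation*, Springer (1992), Chapter 10.
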